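\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ext}{Ext}

\title[Same homotopy type but different knot quandles]{$2$-knots with the same homotopy type but different knot quandles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $N$ we construct $N$ smooth $2$-knots whose exteriors are homotopy equivalent and whose knot quandles are mutually non-isomorphic, even after reversing orientations. We also show that this is best possible: a homotopy type of exteriors carries only finitely many knot quandles, and only one up to orientation unless the knot group splits over a subgroup of order two.
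\end{abstract}

\maketitle

\section{Introduction}

An \emph{$n$-knot} is an oriented $n$-sphere smoothly embedded in the standard sphere $S^{n+2}$. An $n$-knot $K$ has an exterior $E(K)$, a \emph{knot group} $G(K)=\pi_1(E(K))$ and a \emph{knot quandle} $Q(K)$ \cite{Joyce,Matveev}. We write $-K$ for $K$ with the opposite orientation. This paper compares the knot quandle with the homotopy type of the exterior.

Consider three conditions on $n$-knots $K$ and $K'$:
\begin{enumerate}
\item[(a)] $G(K')$ is isomorphic to $G(K)$.
\item[(b)] $Q(K')$ is isomorphic to $Q(K)$ or to $Q(-K)$.
\item[(c)] $E(K')$ is homotopy equivalent to $E(K)$.
\end{enumerate}
Each of (b) and (c) implies (a). For $1$-knots, (a) and (c) are equivalent by asphericity, so the square knot and the granny knot satisfy (c) but not (b). For $2$-knots, Tanaka and Taniguchi \cite{TT} found infinitely many triples of twist spins with the same group and different quandles. Jab{\l}onowski then showed that the infinitely many ribbon knots of Suciu \cite{Suciu}, which all have the trefoil group, have different quandles; see Yasuda \cite{Yasuda} and Sakasai--Tanaka \cite{ST} for this result and for other proofs. None of these examples satisfies (c), because they are already distinguished by $\pi_2$ of the exterior as a module \cite{Suciu,Jab}. In the other direction, (b) does not imply (c) \cite{Jab}.

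Our purpose is to determine how far (c) is from implying (b). In Theorem~\ref{theo:main} we construct arbitrarily large families of $2$-knots in which any two members satisfy (c) but not (b). Thus ``the same knot group'' in the theorem of Tanaka and Taniguchi can be strengthened to ``the same homotopy type'', and ``three'' to any finite number. In view of Suciu's knots one would next ask for an infinite family. Theorem~\ref{theo:finite} shows that there is none, in any dimension $n\ge2$. It also shows that (c) does imply (b) unless the knot group splits over a subgroup of order two.

\begin{remark}
Condition (b) allows $Q(-K)$ because $K$ and $-K$ always have the same exterior. The knots of Theorem~\ref{theo:main} do not come from this trivial source.
\end{remark}

\begin{remark}
Several ingredients have earlier sources. Producing different knots from different normal generators of one group is a method of Plotnick \cite{Plotnick} and Suciu \cite{Suciu}. The first $2$-knot groups with infinitely many ends are due to Gonz\'alez-Acu\~na and Montesinos \cite{GM}. Surgery on the Baumslag--Solitar relator was used by Plotnick and Suciu \cite{PS} to construct $2$-knots with different $k$-invariants. The splitting of the augmentation ideal of a Frobenius group, used in Appendix~\ref{app:chain}, is classical; see \cite{GR}.
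\end{remark}

Section~\ref{sec:pre} collects what we need about knot quandles and exteriors. The examples are constructed in Section~\ref{sec:examples}, and the finiteness theorem is proved in Section~\ref{sec:finite}. Each of these two sections rests on a key proposition, proved in Appendix~\ref{app:chain} and Appendix~\ref{app:JSJ} respectively.

\section{Preliminaries}\label{sec:pre}

A \emph{quandle} is a non-empty set with a binary operation $*$ such that $x*x=x$ and each map $x\mapsto x*y$ is an automorphism. Let $K$ be an $n$-knot with $n\geq2$, let $\mu\in G(K)$ be a positive meridian, and put $P=\langle\mu\rangle$, the image of $\pi_1(\partial E(K))$. Then $Q(K)$ is the coset space $P\backslash G(K)$ with the operation $Pg*Ph=Pgh^{-1}\mu h$. The associated group of $Q(K)$ is $G(K)$, and its canonical generators are the conjugates of $\mu$. This gives the following standard fact \cite{Joyce,Matveev}; see also \cite[Section~2]{Jab}.

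\begin{lemm}\label{lemm:marked}
For $n\ge 2$, the quandles $Q(K)$ and $Q(K')$ are isomorphic if and only if some isomorphism $G(K)\to G(K')$ takes a positive meridian to a positive meridian.
\end{lemm}

Passing to $-K$ replaces $\mu$ by $\mu^{-1}$. Modules are left modules. For a subgroup $P$ of a group $\pi$, we put
\[
I(\pi,P)=\ker\bigl(\Z[\pi/P]\to\Z\bigr),
\]
where the map is the augmentation. Homomorphisms $T$ from $I(\pi,P)$ to a module correspond to derivations $g\mapsto T(gP-P)$ vanishing on $P$.

\begin{lemm}\label{lemm:module}
Let $K$ be an $n$-knot with $n\ge2$, group $\pi$ and meridian $\mu$. Then $H^{n+1}(E(K);\Z\pi)\cong I(\pi,\langle\mu\rangle)$, where the right action on cohomology is turned into a left action by $g\mapsto g^{-1}$.
\end{lemm}

\begin{proof}
By duality the left side is $H_1(E(K),\partial E(K);\Z\pi)$. The universal cover is simply connected, and its boundary components are indexed by $\pi/\langle\mu\rangle$. The exact sequence of the pair gives the result.
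\end{proof}

For a pair of subspaces of a space with fundamental group $\pi$, we let $C_*$ denote the chain complex with coefficients in $\Z\pi$.

\begin{lemm}\label{lemm:criterion}
Let $\gamma$ and $\gamma'$ be embedded circles in a closed connected oriented smooth $4$-manifold $M$ with fundamental group $\pi$. If $C_*(M,\gamma)$ and $C_*(M,\gamma')$ are chain homotopy equivalent over $\Z\pi$, then the exteriors $X$ and $X'$ of $\gamma$ and $\gamma'$ are homotopy equivalent.
\end{lemm}

\begin{proof}
Both exteriors have fundamental group $\pi$. By excision and duality there is a chain homotopy equivalence $g\colon C_*(X)\to C_*(X')$. After a change of sign it induces the identity on $H_0=\Z$. Replace $X$ and $X'$ by $3$-dimensional CW complexes. We realize $g$ by a map, following Whitehead \cite{Whitehead}.

Choose a cellular map $h\colon X^{(2)}\to X'^{(2)}$ inducing the identity of $\pi$. Since $H_1(C_*(X'))=0$, a chain homotopy makes $g$ agree with $h_*$ in degrees $0$ and $1$. In degree $2$, the difference $g-h_*$ takes values in the cycles, which form $\pi_2(X'^{(2)})$. So we can alter $h$ on the $2$-cells to obtain $h_*=g$ there. Since $\pi_3(X',X'^{(2)})=C_3(X')$, the map $h$ now extends over the $3$-cells with $h_*=g$. It is a homotopy equivalence by Whitehead's theorem.
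\end{proof}

\section{Knots with homotopy equivalent exteriors}\label{sec:examples}

This section is devoted to our main theorem.

\begin{theo}\label{theo:main}
For every $N\ge2$ there exist $2$-knots $F_1,\dots,F_N$ such that
\begin{itemize}
\item[$(1)$] the exteriors $E(F_1),\dots,E(F_N)$ are mutually homotopy equivalent, but
\item[$(2)$] for $i\ne j$, the quandle $Q(F_i)$ is isomorphic to neither $Q(F_j)$ nor $Q(-F_j)$.
\end{itemize}
Moreover, infinitely many groups occur as the knot group of such a family.
\end{theo}

Let $L$ be the $2$-twist spun $(3,4)$-torus knot, with group $G_0$ and meridian $\mu_0$. By Zeeman \cite{Zeeman}, $G_0$ is the semidirect product of the fundamental group of the double branched cover of the torus knot with $\langle\mu_0\rangle$, and $\mu_0$ acts by the covering involution. That fundamental group is the binary tetrahedral group of order $24$ \cite{Milnor}, which has a unique involution $z$. Hence $z$ and $\mu_0^2$ are central in $G_0$. The group $H=G_0/\langle\mu_0^2\rangle$ has order $48$, and $z$ and $b:=\mu_0z$ are distinct involutions in $H$. Let $M_0=E(L)\cup(S^1\times D^3)$ be the result of surgery on $L$, so that $\pi_1(M_0)=G_0$.

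Fix a prime $p=2k+1\ge5$. Take new generators $\rho,x,t$, put $a=z\rho$, and consider the relators
\[
R_1=z\rho^kz\rho^{-k-1},\qquad R_2=\rho x\rho^{-1}x^{-2},\qquad R_3=tbt^{-1}a^{-1}.
\]
Let $W$ be the oriented $5$-manifold obtained from $M_0\times[0,1]$ by attaching, on the top, three $1$-handles $\rho,x,t$ and three $2$-handles along $R_1,R_2,R_3$ with any framings. Let $M$ be its upper boundary. Since $W$ is built on $M$ with handles of index $3$ and $4$, we have $\pi_1(M)=\pi_1(W)$. We call this group $\pi$.

For every integer $l$, conjugating by $z$ shows that, when $z^2=1$,
\begin{equation}\label{eq:dihedral}
z\rho^lz=\rho^{l+1}\quad\Longleftrightarrow\quad z\rho z=\rho^{-1}\ \text{ and }\ \rho^{2l+1}=1.
\end{equation}
Thus $D=\langle z,\rho\mid z^2,R_1\rangle$ is dihedral of order $2p$, and $R_3$ forces $\mu_0^2=b^2=1$. The group $B=\langle\rho,x\mid\rho^p,R_2\rangle$ is $\langle x\rangle\rtimes\langle\rho\rangle$, with $x$ of order $2^p-1$. Therefore
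\begin{equation}\label{eq:group}
\pi=\bigl\langle\, H*_{\langle z\rangle}D*_{\langle\rho\rangle}B,\ t\ \bigm|\ tbt^{-1}=a\,\bigr\rangle
\end{equation}
is the fundamental group of a graph of finite groups. The element $\rho$ acts on $B/\langle\rho\rangle\cong\Z/(2^p-1)$ as multiplication by $2$. As $p$ is prime, $\langle\rho\rangle$ acts freely away from the base coset.

For $0\le j\le(p-3)/2$, put
\[
s_j=\rho^{-j}t,\qquad r=2j+1,\qquad\text{so that}\quad s_jbs_j^{-1}=z\rho^{r}.
\]
Let $\gamma_j\subset M$ be an embedded circle representing $s_j$.

\begin{prop}\label{prop:sphere}
Surgery on $M$ along $\gamma_j$ gives a manifold diffeomorphic to $S^4$.
\end{prop}

\begin{proof}
The surgered manifold is the upper boundary of $W$ with a fourth $2$-handle attached along $s_j$. Any one of the $2$-handles may be attached last, and homotopic circles in a $4$-manifold are isotopic. So, without changing the $5$-manifold, we may replace a relator by any word conjugate to it modulo the other relators and the relations of $G_0$. We do not keep track of framings.

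Modulo $s_j$ and $R_1$, the relator $R_3$ is conjugate to $bz\rho^r=\mu_0\rho^r$. After this replacement $t$ occurs only in $s_j$, and we cancel this pair of handles. We are left with $R_2$ and the relators
\[
z\rho^lz\rho^{-l-1},\qquad \mu_0\rho^r,
\]
where $l=k$, and where $m=2l+1$ is coprime to $r$. By \eqref{eq:dihedral}, the first relator allows us to replace $r$ by $r\pm m$ in the second. Modulo the second, $z$ commutes with $\rho^r$, so we may replace $l$ by $l\pm r$, that is, $m$ by $m\pm2r$. If $|m|>1$, we first arrange $0<|r|<|m|/2$ and then $|m|\le|r|$. Repeating this, we reach $m=\pm1$.

Now the first relator is conjugate to $\rho^{-1}$, and the other two become $\mu_0$ and $x^{-1}$. Cancelling $\rho$ and $x$ leaves $M_0\times[0,1]$ with one $2$-handle attached along $\mu_0$. Depending on the framing, its upper boundary is $S^4$ or the Gluck twist of $S^4$ along $L$. The Gluck twist along a twist spin is diffeomorphic to $S^4$ by Gordon \cite{Gordon}.
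\end{proof}

Let $K_j\subset S^4$ be the belt sphere of this surgery, oriented so that $s_j$ is a positive meridian. Its exterior is the exterior of $\gamma_j$ in $M$, and $G(K_j)=\pi$. The following proposition is proved in Appendix~\ref{app:chain}.

\begin{prop}\label{prop:chain}
The complexes $C_*(M,\gamma_0)$ and $C_*(M,\gamma_j)$ are chain homotopy equivalent over $\Z\pi$.
\end{prop}

It remains to tell the meridians apart.

\begin{prop}\label{prop:distinct}
If an automorphism of $\pi$ takes $s_i$ to a conjugate of $s_j^{\pm1}$, then $i=j$.
\end{prop}

\begin{proof}
For $s\in\pi$, let $\Phi(s)$ be the set of conjugacy classes of elements of order $p$ of the form $y\cdot sy's^{-1}$, where $y$ and $y'$ are involutions generating a finite group. This set depends only on the conjugacy class of $s$. It satisfies $\Phi(s^{-1})=\Phi(s)$, and $\Phi(\alpha(s))=\alpha(\Phi(s))$ for $\alpha\in\Aut(\pi)$.

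We claim that $\Phi(s_j)$ consists of the class of $\rho^{r}$ alone, where $r=2j+1$. This class occurs for $y=z$ and $y'=b$. For the converse, use the Bass--Serre tree of \eqref{eq:group}, with vertices $v_H,v_D,v_B$ stabilized by $H,D,B$. Write $s=s_j$. The three edges of the path $s^{-1}v_D,\,v_H,\,v_D,\,sv_H$ have stabilizers $\langle b\rangle$, $\langle z\rangle$, $\langle z\rho^r\rangle$. So this path lies on the axis of $s$, the translation length is $2$, and consecutive edges of the axis have different stabilizers.

Suppose that $y$ and $y'$ fix a vertex $w$, and that $yy''$ has order $p$, where $y''=sy's^{-1}$. The finite group $\langle y,y''\rangle$ fixes a vertex $o$. Then $y$ fixes $[w,o]$ and $y''$ fixes $[o,sw]$, so every edge of $[w,sw]$ has stabilizer $\langle y\rangle$ or $\langle y''\rangle$. This segment contains two consecutive edges of the axis, whose stabilizers must be $\langle y\rangle$ and $\langle y''\rangle$. Their common vertex is fixed by $yy''$, so it is not a translate of $v_H$. Hence $\{y,y''\}$ is conjugate to $\{z,z\rho^r\}$, and the claim follows.

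Next, every automorphism $\alpha$ preserves the conjugacy class of $\rho$. Indeed, $\alpha(B)$ is finite and larger than $H$ and $D$, so we may assume $\alpha(B)=B$. Then $\alpha(\rho)$ acts on $[B,B]=\langle x\rangle$ by squaring. Thus it lies in $\rho\langle x\rangle$, which is the conjugacy class of $\rho$ in $B$.

The hypothesis therefore implies that $\rho^{2i+1}$ and $\rho^{2j+1}$ are conjugate in $\pi$. The fixed tree of $\rho$ is the path $v_B,\,v_D,\,zv_B$, so the normalizer of $\langle\rho\rangle$ is $D$. Hence $2i+1\equiv\pm(2j+1)\pmod p$. Both numbers are odd and lie between $1$ and $p-2$, so $i=j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
Choose a prime $p\ge2N+1$ and put $F_i=K_{i-1}$. Condition (1) follows from Proposition~\ref{prop:chain} and Lemma~\ref{lemm:criterion}. Condition (2) follows from Proposition~\ref{prop:distinct} and Lemma~\ref{lemm:marked}. The largest order of a finite subgroup of $\pi$ is $p(2^p-1)$, so different primes give different groups.
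\end{proof}

\section{Finiteness of knot quandles in a homotopy type}\label{sec:finite}

We say that a group \emph{splits} over a subgroup if it is a non-trivial amalgamated product or an HNN extension over that subgroup. The group \eqref{eq:group} splits over a subgroup of order two. The next theorem shows that this is unavoidable, and that $N$ cannot be infinite in Theorem~\ref{theo:main}.

\begin{theo}\label{theo:finite}
Let $K$ be an $n$-knot with $n\ge2$, and let $K'$ range over the $n$-knots with $E(K')\simeq E(K)$.
\begin{itemize}
\item[$(1)$] The quandles $Q(K')$ fall into finitely many isomorphism classes.
\item[$(2)$] If $G(K)$ does not split over a subgroup of order two, then each $Q(K')$ is isomorphic to $Q(K)$ or $Q(-K)$.
\end{itemize}
\end{theo}

Part (2) applies, for example, if $G(K)$ has finitely many ends or has no element of order two.

Let $\pi$ be a finitely presented group with an epimorphism $\phi\colon\pi\to\Z$. By a \emph{weight element} we mean a normal generator $\mu$ of $\pi$ with $\phi(\mu)=1$. For weight elements $\mu$ and $\mu'$ we write $P=\langle\mu\rangle$ and $P'=\langle\mu'\rangle$. We call $\mu'$ a \emph{partner} of $\mu$ if it is not conjugate to $\mu$ and there is an isomorphism of $\Z\pi$-modules $T\colon I(\pi,P)\to I(\pi,P')$.

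We will use the Almost Stability Theorem of Dicks and Dunwoody \cite[Theorem~III.8.5]{DD} in the following form. Let a group $\Gamma$ act on a set $\Omega$ with finite stabilizers, and let $F\colon\Omega\to\Q$ be a function such that $gF-F$ has finite support for all $g\in\Gamma$. Then the functions that differ from $F$ at finitely many points form the vertex set of a $\Gamma$-tree with finite edge stabilizers.

\begin{prop}\label{prop:malnormal}
If $\mu'$ is a partner of $\mu$, then no non-trivial power of $\mu$ is conjugate to a power of $\mu'$. Moreover $P$ is malnormal, that is, $P\cap gPg^{-1}=1$ for $g\notin P$, and so is $P'$.
\end{prop}

\begin{proof}
If $P\cap gPg^{-1}\ne1$ with $g\notin P$, then a non-trivial power of $\mu$ fixes $gP-P$, and hence $T(gP-P)\neq0$. A further power then fixes a point of $\pi/P'$. So the second assertion follows from the first.

Suppose that the first assertion fails. Conjugating $\mu'$ and applying $\phi$, we may assume that $\mu^m=\mu'^m$ with $m>0$. We show that $\mu$ and $\mu'$ are conjugate.

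\medskip
\underline{Step 1.} Let $C$ be the subgroup of elements commuting with some non-trivial power of $\mu$. A coset $gP$ or $gP'$ has a finite $\langle\mu^m\rangle$-orbit if and only if $g\in C$. Hence $T$ restricts to an isomorphism $I(C,P)\to I(C,P')$. We claim that the same holds for some finitely generated subgroup $C_1\le C$ containing $\mu$ and $\mu'$.

Take a Cayley graph of $\pi$ for a finite generating set. Label the edge from $g$ to $g'$ by the pair
\[
\bigl(T(g'P-gP),\ T^{-1}(g'P'-gP')\bigr),
\]
discarding all terms outside $C/P'$ and $C/P$. The labelling is $C$-equivariant, and only finitely many $C$-orbits of edges have non-zero labels. Collapse all other edges to obtain a connected graph $Y$. Choose a finite connected subgraph $Y_1$ containing the image $o$ of $1$ and satisfying $CY_1=Y$. The elements $g\in C$ with $gY_1\cap Y_1\ne\emptyset$ generate $C$. Finitely many of them generate a subgroup $C_1$ that contains $\mu$, $\mu'$ and representatives of all cosets occurring in the labels of $Y_1$.

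The graph $C_1Y_1$ is connected. For $g\in C_1$, summing the labels along a path in it from $o$ to $go$ gives $T(gP-P)\in\Z[C_1/P']$ and $T^{-1}(gP'-P')\in\Z[C_1/P]$. This proves the claim.

\medskip
\underline{Step 2.} Replacing $m$ by a multiple, we may assume that $\mu^m$ is central in $C_1$. Put $\Gamma=C_1/\langle\mu^m\rangle$, and let $\bar P$ and $\bar P'$ be the images of $P$ and $P'$, both of order $m$. The $\Q\Gamma$-modules $E=\Q[\Gamma/\bar P]$ and $E'=\Q[\Gamma/\bar P']$ are projective. Identifying their augmentation kernels by $T$, we get extensions
\[
0\to I\to E\to\Q\to0,\qquad 0\to I\to E'\to\Q\to0,
\]
with classes $\xi,\xi'\in H^1(\Gamma;I)$.

Let $\Omega=\Gamma/\bar P'\sqcup\Gamma/\bar P$. The image of $(\xi,\xi')$ in $H^1(\Gamma;E'\oplus E)$ is represented by $g\mapsto gF-F$ for some function $F\colon\Omega\to\Q$, because $H^1(\Gamma;\Q^\Omega)=0$ by Shapiro's lemma. The Almost Stability Theorem gives a $\Gamma$-tree with finite edge stabilizers such that this image vanishes on every vertex stabilizer. As $\Gamma$ is finitely generated, we may pass to a subtree with finitely many orbits of edges. Let $\Gamma_1,\dots,\Gamma_l$ be stabilizers of representatives of the vertex orbits.

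The kernel of $H^1(\Gamma_i;I)\to H^1(\Gamma_i;E)$ is spanned by $\xi|_{\Gamma_i}$, and similarly for $E'$. Thus each of $\xi|_{\Gamma_i}$ and $\xi'|_{\Gamma_i}$ is a multiple of the other, and $\xi'|_{\Gamma_i}=\lambda_i\xi|_{\Gamma_i}$ for some $\lambda_i\in\Q^\times$.

Put $\Pi=\bigoplus_i\Q[\Gamma/\Gamma_i]$. The kernel $U$ of the augmentation $\Pi\to\Q$ is the module of $1$-chains of the tree, so it is finitely generated and projective. Pull both extensions back along $\Pi\to\Q$. The middle terms become $E\oplus U$ and $E'\oplus U$. The classes in $\Ext^1(\Pi,I)=\prod_iH^1(\Gamma_i;I)$ differ by the automorphism $(\lambda_i)$ of $\Pi$. Hence $E\oplus U\cong E'\oplus U$.

It follows that $E$ and $E'$ have the same Hattori--Stallings rank \cite[Chapter~IX]{Brown}. The rank of $E$ is $\frac1m\sum_{g\in\bar P}[g]$, where $[g]$ is the conjugacy class of $g$, and likewise for $E'$. So the image of $\mu$ in $\Gamma$ is conjugate into $\bar P'$. This means that $\mu$ is conjugate to a power of $\mu'$, and applying $\phi$ shows that this power is $\mu'$.
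\end{proof}

The next proposition is proved in Appendix~\ref{app:JSJ}.

\begin{prop}\label{prop:partners}
The partners of a weight element $\mu$ lie in finitely many $\Aut(\pi)$-orbits. If $\mu$ has a partner, then $\pi$ splits over a subgroup of order two.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{theo:finite}]
Let $\pi=G(K)$, let $\mu$ be a positive meridian, and let $\phi$ be the abelianization with $\phi(\mu)=1$. Identify $G(K')$ with $\pi$ by a homotopy equivalence of the exteriors. After possibly reversing $K'$, its positive meridian $\mu'$ is a weight element. By Lemma~\ref{lemm:module}, $\mu'$ is conjugate to $\mu$ or is a partner of $\mu$. Both assertions now follow from Proposition~\ref{prop:partners} and Lemma~\ref{lemm:marked}.
\end{proof}

\appendix

\section{Proof of Proposition~\ref{prop:chain}}\label{app:chain}

Put $\Lambda=\Z\pi$. Replace $M_0$ by a homotopy equivalent CW complex with one vertex, and $W$ by the complex obtained by attaching the cells $\rho,x,t,R_1,R_2,R_3$. Fix words for $z$ and $b$ in the $1$-cells of $M_0$, and let $C=C_*(W,\mathrm{pt})$. A word $w$ determines a chain $dw\in C_1$ by the rule $d(ww')=dw+w\,dw'$, and $\partial R_i=dR_i$. Consider the subcomplexes
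\[
C^0=C_*(M_0,\mathrm{pt}),\qquad C^1=C^0+\Lambda\,d\rho+\Lambda R_1,\qquad C^2=C^1+\Lambda\,dx+\Lambda R_2 .
\]

\medskip
\underline{Step 1.} \emph{Reduction to $W$.} The complex $C_*(W,\gamma_j)$ is equivalent to $C$ with one more generator of degree $2$, whose boundary is $ds_j=\rho^{-j}(dt-d(\rho^j))$. Cancel this generator against $dt$. Since $dR_3=(1-a)dt+t\,db-da$, we obtain the complex
\[
C(j)=C^2\oplus\Lambda R_3,\qquad \partial R_3=c_j:=t\,db-da-(a-1)\,d(\rho^j).
\]

The dual handle decomposition shows that $C_*(W,M)$ is equivalent to a free complex $U$ concentrated in degrees $3$ and $4$. Represent the natural map $C\to C_*(W,M)$ by $q\colon C\to U$. The natural map $C_*(W,\gamma_j)\to C_*(W,M)$ extends $q$ up to homotopy. So it is represented by the map $q_j\colon C(j)\to U$ that equals $q$ in degrees $\ge3$ and is zero in lower degrees. Up to a shift, $C_*(M,\gamma_j)$ is equivalent to the mapping cone of $q_j$.

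It therefore suffices to find a chain homotopy equivalence $f\colon C(0)\to C(j)$ that is the identity in degrees $\ge3$, for then $q_jf=q_0$. We let $f$ be the identity on $C^0$ and extend it cell by cell.

\medskip
\underline{Step 2.} \emph{The cells $\rho$ and $R_1$.} In $\Z D$, put
\[
\nu=\sum_{i=0}^{p-1}\rho^i,\qquad \omega=\sum_{i=-j}^{j}\rho^i,\qquad u=1+(1+z)\sum_{i=1}^{j}\rho^i .
\]
The elements $\nu$ and $\omega$ are central in $\Z D$. We also have
\[
u=\rho^j+(1+a)\sum_{i=0}^{j-1}\rho^i=\omega+\sum_{i=1}^{j}\rho^{-i}(z-1).
\]
These three expressions for $u$ give
\begin{equation}\label{eq:u}
\begin{gathered}
(z-1)u=z-1,\qquad (a-1)u=(a-1)\rho^j,\\
(\rho-1)u=\omega(\rho-1)+(1-\rho^{-j})(z-1).
\end{gathered}
\end{equation}
Define
\[
f(d\rho)=\omega\,d\rho+(1-\rho^{-j})\,dz .
\]

To compute, regard $dz$ and $d\rho$ as a basis of a free $\Z D$-module, which maps to $C^1_1$. Let $\kappa$ be the homomorphism from this module to $\Z D$ with $\kappa(dz)=z-1$ and $\kappa(d\rho)=\rho-1$. Since $D=\langle z,\rho\mid z^2,R_1\rangle$, the kernel of $\kappa$ is generated by $(1+z)dz$ and $dR_1$. The first is a boundary in $C^0$, so all elements of $\ker\kappa$ are boundaries in $C^1$. By \eqref{eq:u}, $\kappa(f(y))=\kappa(y)u$ for all $y$ in the module.

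Write $S_l=1+\rho+\dots+\rho^{l-1}$. Then
\[
dR_1=(1+z\rho^k)\,dz+\theta\,d\rho,\qquad\theta=zS_k-S_{k+1}.
\]
As $\omega$ is central, $f(dR_1)-\omega\,dR_1=\lambda\,dz$ for some $\lambda\in\Z D$. Applying $\kappa$ gives $\lambda(z-1)=0$, so $\lambda\in\Z D(1+z)$. Hence $f$ extends to a chain map on $C^1$ with $f(R_1)\in\omega R_1+C^0_2$.

On the two-term complex $C^1/C^0$, whose differential is given by $\theta$, this map is multiplication by $\omega$. Let a bar denote the involution $\rho\mapsto\rho^{-1}$, and put $\theta'=-zS_k-\overline{S}_{k+1}$. Using $S_{k+1}=\nu-\rho^{k+1}S_k$, we find
\[
\theta\theta'=\theta'\theta=S_{k+1}\overline{S}_{k+1}-S_k\overline{S}_k=\nu .
\]
So multiplication by $\nu$ is null-homotopic on $C^1/C^0$. Since $2j+1$ is coprime to $p$, there is $\omega'\in\Z\langle\rho\rangle$ with $\omega\omega'\in1+\Z\nu$. The difference $\omega'-\overline{\omega'}$ lies in $\Z\nu$ and has augmentation zero, so it vanishes and $\omega'$ is central in $\Z D$. Multiplication by $\omega'$ is then a homotopy inverse. Thus $f$ is a chain homotopy equivalence on $C^1/C^0$.

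\medskip
\underline{Step 3.} \emph{The cells $x$ and $R_2$.} Let $y_1\in\Z B$ be a sum of representatives of the free $\langle\rho\rangle$-orbits in $B/\langle\rho\rangle$, and put $y_0=1+\nu y_1$. The image of $y_0$ in $\Z[B/\langle\rho\rangle]$ is the sum of all cosets, so it is $B$-invariant. Hence $\delta(g)=(g-1)y_0$ is a derivation $B\to\Z B(\rho-1)$, and $\delta(\rho)=\rho-1$.

Write $\delta(x)=\beta(\rho-1)$ and $dR_2=\lambda_1d\rho+\lambda_2dx$, with $\beta,\lambda_1,\lambda_2\in\Z B$. Since $\delta(R_2)=0$, we have $(\lambda_1+\lambda_2\beta)(\rho-1)=0$, and so $\lambda_1+\lambda_2\beta\in\Z B\nu$. Put $\varepsilon=f(d\rho)-d\rho$ and define
\[
f(dx)=dx+\beta\varepsilon .
\]
Then $f(dR_2)-dR_2=(\lambda_1+\lambda_2\beta)\varepsilon$ is a multiple of $\nu\varepsilon=2j\nu\,d\rho$, which lies in $\ker\kappa$. Hence $f$ extends to a chain map on $C^2$ with $f(R_2)\in R_2+C^1_2$. It induces the identity on $C^2/C^1$.

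\medskip
\underline{Step 4.} \emph{The cell $R_3$.} By \eqref{eq:u},
\[
\kappa(f(da))=(a-1)\rho^j=\kappa\bigl(da+(a-1)\,d(\rho^j)\bigr).
\]
Also $f(db)=db$. So $f(c_0)-c_j$ is a boundary in $C^1$, and $f$ extends to a chain map $C(0)\to C(j)$ with $f(R_3)\in R_3+C^1_2$.

This map induces an equivalence on each quotient of the filtration by $C^0$, $C^1$ and $C^2$. It is therefore a chain homotopy equivalence of bounded free complexes. It is the identity in degrees $\ge3$, as required. \qed

\section{Proof of Proposition~\ref{prop:partners}}\label{app:JSJ}

We show that $\mu$ and a partner $\mu'$ are boundary curves for two orbifold structures on the same subgroup of $\pi$. We use JSJ theory, for which we refer to \cite{GLbook}, and begin by recalling what we need.

Let $\Gamma$ be a one-ended finitely presented group that is not virtually $\Z^2$, and let $C$ be a two-ended subgroup. A subset of $\Gamma$ is \emph{$C$-finite} if it is covered by finitely many cosets $Cg$. Two subsets are \emph{equivalent} if their symmetric difference is $C$-finite. A subset $X$ is \emph{$C$-almost invariant} if $CX=X$ and $X$ is equivalent to $Xg$ for all $g\in\Gamma$. It is \emph{non-trivial} if neither it nor its complement is $C$-finite.

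The group $\Gamma$ has a minimal JSJ tree $\cJ$ over two-ended subgroups. This tree can be chosen to refine any given splitting over two-ended subgroups whose edge groups are elliptic in all such splittings \cite[Section~2]{GLbook}.

A vertex $v$ of $\cJ$ is \emph{QH} if $\Gamma_v$ maps with finite kernel onto the fundamental group of a compact hyperbolic $2$-orbifold with geodesic boundary, and each incident edge group has finite index in the preimage of a boundary subgroup. Each component of $\cJ\setminus\{v\}$ then determines a boundary line of the universal cover of the orbifold. Every boundary line occurs, because $\Gamma$ is one-ended. A two-ended subgroup of $\Gamma_v$ is \emph{peripheral} if its axis $\ell$ is a boundary line. If it is not peripheral, then $v$ is the only vertex fixed by any of its infinite subgroups. In either case, choose an open half-plane bounded by $\ell$ that meets the universal cover. We let $S(\ell)$ be the union of the components of $\cJ\setminus\{v\}$ whose boundary lines lie in this half-plane.

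The following theorem is due to Dunwoody--Swenson and Scott--Swarup. This formulation is from Guirardel and Levitt.

\begin{theo}[{\cite[Theorem~4.2]{GL}}]\label{theo:GL}
Let $w$ be a vertex of $\cJ$ that is not QH. Every non-trivial $C$-almost invariant subset of $\Gamma$ is equivalent to $\{g\mid gw\in S\}$, where one of the following holds.
\begin{itemize}
\item[$(\alpha)$] $S$ is a Boolean combination of half-trees bounded by edges whose stabilizers are commensurable with $C$.
\item[$(\beta)$] $C$ is commensurable with a non-peripheral subgroup of a QH vertex group, with axis $\ell$, and $S=S(\ell)$ for one of the two sides of $\ell$.
\end{itemize}
\end{theo}

Which case occurs depends only on $C$, since in case $(\beta)$ no infinite subgroup of $C$ fixes an edge.

\begin{proof}[Proof of Proposition~\ref{prop:partners}]
We may assume that $\mu$ has a partner $\mu'$, with an isomorphism $T\colon I(\pi,P)\to I(\pi,P')$. We use Proposition~\ref{prop:malnormal} throughout, and we freely replace $\mu'$ by conjugates.

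\medskip
\underline{Step 1.} \emph{Reduction to a vertex group.} By relative accessibility \cite[Section~3.3]{GLbook}, $\pi$ acts on a tree $\cT$ with finite edge stabilizers such that $P$ lies in a finitely presented vertex stabilizer $G$, and $G$ has no splitting over a finite subgroup in which $P$ is elliptic. We have $G\ne P$. Otherwise $P$ would be a free factor that normally generates $\pi$, so $\pi=P$ and there would be no partner. Put
\[
A=P\times\Z^2,\qquad\Gamma=G*_PA.
\]
The group $\Gamma$ does not split over a finite subgroup, so it is one-ended.

A derivation on $G$ that vanishes on $P$ extends to $\Gamma$ by zero on $A$. Since $H^1(\Gamma;\Z\Gamma)=0$ and $A$ is infinite, it follows that $\Hom_G(I(G,P),\Z G)=0$.

Now $T$ embeds the non-zero module $I(G,P)$ in $\Z[\pi/P']$, so $G$ does not act freely on $\pi/P'$. After conjugating $\mu'$, we have $G\cap P'\ne1$. An infinite subgroup fixes at most one vertex of $\cT$. Hence $P'\le G$, and $G$ acts freely on the complement of $G/P'$ in $\pi/P'$. Therefore $T(I(G,P))\subset I(G,P')$.

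Let $G'\ge P'$ be the corresponding vertex group for $\mu'$. It is elliptic in $\cT$, so $G'\le G$. By symmetry a conjugate of $G$ lies in $G'$, and hence $G'=G$. Applying the above to $T^{-1}$ as well, we see that $T$ restricts to an isomorphism $I(G,P)\to I(G,P')$.

\medskip
\underline{Step 2.} \emph{Walls.} The group $A\cong\Z^3$ is elliptic in every splitting over two-ended subgroups. So we can choose a JSJ tree $\cJ$ of $\Gamma$ refining the splitting $G*_PA$. Let $w$ be the vertex fixed by $A$, which is not QH. Let $\cJ_G$ be the subtree that collapses to the vertex fixed by $G$. The edges leaving $\cJ_G$ lead to the $G$-translates of $w$, and their stabilizers are the $G$-conjugates of $P$. Define $\Gamma'$ and $\cJ'$ in the same way for $P'$.

Call an infinite cyclic subgroup $C\le G$ a \emph{wall} if $\Hom_G(I(G,P),\Z[G/C])\ne0$. By Step 1, $P$ and $P'$ define the same walls. We claim:
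\begin{itemize}
\item[(i)] Every wall is elliptic in $\cJ$.
\item[(ii)] If $V\le G$ is the stabilizer of a QH vertex $v\in\cJ_G$, then every element of infinite order in $V$ has a power that generates a wall.
\end{itemize}

For (i), let $T_0\colon I(G,P)\to\Z[G/C]$ be non-zero. Extend the corresponding derivation by zero on $A$ to $\Delta\colon\Gamma\to\Z[\Gamma/C]$. For $y\in G/C$, with stabilizer $C_y$, let $\tau_y(g)$ be the coefficient of $y$ in $\Delta(g)$. The function $\tau_y$ is constant on each coset $gA$. It changes only across finitely many $C_y$-orbits of edges of a Cayley graph of $\Gamma$. It also satisfies $\tau_y(cg)=\tau_y(c)+\tau_y(g)$ for $c\in C_y$.

If $\tau_y(c)\ne0$ for some $c\in C_y$, then $\tau_y^{-1}(0)$ is infinite, has infinite complement, and has finite coboundary. This is impossible as $\Gamma$ is one-ended. So $\tau_y^{-1}(0)$ is $C_y$-almost invariant. No coset $gA$ is $C_y$-finite, so this set is non-trivial whenever $\tau_y\ne0$. This happens for some $y$, and Theorem~\ref{theo:GL} gives (i).

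For (ii), take a power $c$ of the element that preserves both sides of its axis $\ell$, and put $C=\langle c\rangle$. Let $\chi(g)$ be $1$ if $gw\in S(\ell)$ and $0$ otherwise. The formula
\[
gP-P\ \longmapsto\ \sum_{hC\in G/C}\bigl(\chi(h^{-1}g)-\chi(h^{-1})\bigr)\,hC
\]
defines a homomorphism $I(G,P)\to\Z[G/C]$. The sum is finite: a non-zero term requires that $hv\in[w,gw]$, and that $h\ell$ separates or equals one of the two boundary lines determined by $w$ and $gw$. There are boundary lines both inside and outside the chosen half-plane. By minimality of $\cJ$, every component of $\cJ\setminus\{v\}$ contains a $G$-translate of $w$. So $\chi$ is not constant on $G$, and the homomorphism is non-zero. This proves (ii).

The same claims hold for $\cJ'$. A finitely generated group whose elements are all elliptic is elliptic. Hence every group $V$ as in (ii) is elliptic in $\cJ'$, and the same holds with $\cJ$ and $\cJ'$ exchanged.

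\medskip
\underline{Step 3.} \emph{A common orbifold group.} The subgroup $P'$ is a wall, and we apply the construction above to $T_0=T$. If $P'$ falls under case $(\alpha)$ of Theorem~\ref{theo:GL}, call an open edge a \emph{barrier} if its stabilizer is commensurable with a $G$-conjugate of $P'$. If it falls under case $(\beta)$, with QH vertex $v$, call the $G$-translates of $v$ \emph{barriers}. All barriers lie in $\cJ_G$, since non-trivial powers of conjugates of $\mu'$ fix no edge leaving $\cJ_G$.

Choose a barrier nearest to $w$. In case $(\alpha)$, let $c$ be a non-trivial element of a $G$-conjugate of $P'$ that fixes it. In case $(\beta)$, let $c\in G$ be an element of infinite order that fixes the last edge of the path from $w$ to it. In both cases $[w,cw]$ contains no barrier.

By Theorem~\ref{theo:GL}, each set $\tau_y^{-1}(0)$ with $y\in G/P'$ is then equivalent to a set that contains both $A$ and $cA$ or is disjoint from both. Since $\tau_y$ vanishes on $A$ and is constant on $cA$, we get $\tau_y(c)=0$ for all $y$. Thus $T(cP-P)=0$, and $c\in P$. In case $(\alpha)$ this contradicts Proposition~\ref{prop:malnormal}.

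So we are in case $(\beta)$. After conjugating $\mu'$ in $G$, the subgroup $P'$ is non-peripheral in a QH vertex group $V=\Gamma_v\le G$, and $V\cap P\ne1$. The finite kernel of $V$ is centralized by a power of $\mu'$, so it is trivial by malnormality. Thus $V$ is the fundamental group of an orbifold $\cO$.

By symmetry, $P$ is non-peripheral in a QH vertex group $V'\le G$ of $\cJ'$, with orbifold $\cO'$, and $gV'g^{-1}\cap P'\ne1$ for some $g\in G$. By Step 2, $V$ is elliptic in $\cJ'$. It meets $P$ non-trivially, so $V\le V'$. In the same way $gV'g^{-1}\le V$. Since $V'$ fixes only one vertex of $\cJ'$, it follows that $g\in V'$ and $V=V'$.

Now $P\le V$ fixes both $v$ and $w$, so it is peripheral in $\cO$. By malnormality it is a full boundary subgroup of $\cO$. Likewise $P'$ is a boundary subgroup of $\cO'$.

\medskip
\underline{Step 4.} \emph{Extending automorphisms.} Let $\cS\subset\cJ_G$ be the convex hull of $Gv$. Let $\cB$ be the set of boundary subgroups of $\cO$ that contain the stabilizer of an edge of $\cS$ at $v$. We claim that every member of $\cB$ is also a boundary subgroup of $\cO'$. In particular, it is not conjugate to $P$ in $V$.

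Let $e$ be such an edge. As $P'$ fixes $v$, we can refine the splitting $\Gamma'=G*_{P'}(P'\times\Z^2)$ using $\cS$. The elements $g\in\Gamma'$ for which $e$ separates $gv$ from $v$ form a $G_e$-almost invariant set. This set is disjoint from $V$ and contains a coset of $V$, so it is non-trivial. If $G_e$ were non-peripheral in $\cO'$, the set would fall under case $(\beta)$ for $\cJ'$. Its intersection with $V$ would then not be $G_e$-finite, a contradiction. Boundary subgroups are maximal two-ended subgroups of $V$, so the claim follows.

Let $\Aut_0(V)$ consist of the automorphisms of $V$ that agree with an inner automorphism on each member of $\cB$ and on each finite subgroup. Such an automorphism extends to an automorphism of $G$ that acts by conjugation on the other vertex groups of $\cS/G$. The extension acts by conjugation on every finite subgroup of $G$. Using $\cT$, it therefore extends to an automorphism of $\pi$.

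\medskip
\underline{Step 5.} \emph{Finiteness.} The tree $\cJ$ depends only on $\mu$, and $\cJ_G$ contains finitely many $G$-orbits of QH vertices. So it suffices to treat the partners that are conjugate into one group $V$ as in Step 3. Each of them gives an isomorphism $\iota\colon V\to\pi_1(\cO')$ that sends $P'$ and all members of $\cB$ to boundary subgroups.

The Euler characteristic of $\cO'$ and the largest order of its local groups are determined by $V$. Hence there are finitely many possibilities for $\cO'$. For a fixed $\cO'$, record the conjugacy class of $\iota(\mu')$. Record also the conjugacy classes of the restrictions of $\iota$ to the finite subgroups of $V$ and to the members of $\cB$. These subgroups form finitely many conjugacy classes, and two-ended groups have finite outer automorphism groups. So there are finitely many possible records.

If two partners have the same orbifold and the same record, then $\iota_2^{-1}\iota_1$ belongs to $\Aut_0(V)$ and takes the first to a conjugate of the second. By Step 4, they lie in one $\Aut(\pi)$-orbit.

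\medskip
\underline{Step 6.} \emph{The splitting.} Consider an essential embedded arc in $\cO$ that starts on the boundary circle representing $\mu$, and ends on that circle or on a mirror. It defines a splitting of $V$ in which $\mu$ is hyperbolic and all members of $\cB$ are elliptic. Refining $\cS$ and then $\cT$, and collapsing the old edges, we obtain a one-edge splitting of $\pi$ with the same edge group, in which $\mu$ has the same translation length.

If $\cO$ has a mirror, take an arc ending on it. The edge group has order two, as desired.

If $\cO$ has no mirror, there is an essential arc with both ends on the circle. The edge group is then trivial, and $\mu$ has translation length $2$. In the HNN case the stable letter has even exponent sum in $\mu$, so $\pi/\langle\!\langle\mu\rangle\!\rangle$ maps onto $\Z/2$. In the other case $\pi=H_1*H_2$, and $\mu$ is conjugate to $h_1h_2$ with $1\ne h_i\in H_i$. As $H_1(\pi;\Z)=\Z$, we may assume that $H_2$ is perfect, so that $\phi(h_1)=1$. Define $\pi\to H_2$ to be the identity on $H_2$ and $h\mapsto h_2^{-\phi(h)}$ on $H_1$. This map is onto and kills $\mu$. Both cases contradict the fact that $\mu$ normally generates $\pi$. Hence $\cO$ has a mirror.
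\end{proof}

\end{document}
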